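\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem*{theorem}{Theorem}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\title{The low temperature behaviour of integrable mixed $GL(N)$ and $ADE$ magnets at arbitrary antiferromagnetic couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An integrable magnet built from $l$ different representations has $l$ independent couplings, and is conformally invariant when they make all sound velocities equal. Starting from the thermodynamic Bethe ansatz equations, we obtain the exact $T^2$ term of the zero-field free energy for all positive couplings, any number of representations and any simply laced algebra. The central charge is shared among the Fermi seas in proportions that vary continuously with the couplings. The shares are derivatives of an elementary function in Schwarz--Christoffel coordinates. For the chain of spins $1/2$ and $1$ they are products of Bessel functions.
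\end{abstract}

\section{Introduction}

The Yang--Baxter equation yields commuting transfer matrices even when the representation changes from site to site. De Vega and Woynarovich \cite{VW} used this freedom to construct a chain of alternating spins $1/2$ and $1$. More generally, a periodic chain with representations of orders $k_1<\dots<k_l$ has a local Hamiltonian $H_j$ for each choice of auxiliary space. These commute, so $H=\sum_jJ_jH_j$ is integrable. For positive $J_j$ the ground state consists of seas of $k_j$-strings, whose holes move with velocities $v_j\propto J_j$.

Aladim and Martins \cite{AM} studied the case of equal velocities. For an algebra of dimension $D$ and Coxeter number $h$, let $c(k)=kD/(k+h)$ be the WZWN central charge. They found $c=c(1)+c(k-1)$ for the $GL(N)$ chain of orders $1$ and $k$, and proposed $c=\sum_jc(k_j-k_{j-1})$, with $k_0=0$, for general $ADE$ mixtures.

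Equal velocities form a single ray in the cone of positive couplings, and much less is known off that ray. De Vega, Mezincescu and Nepomechie \cite{VMN} treated the spin $(1/2,1)$ chain at temperatures far below a small magnetic field. They reached a matrix Wiener--Hopf problem which they could evaluate only for $J_1=J_2$. In zero field, the dilogarithm method needs a relation between the densities and the derivatives of the dressed energies, and this is lost for $J_1\ne J_2$ \cite{DM}. Later work includes central charges for other pairs of spins \cite{BD} and numerical thermodynamics \cite{RK}. We know of no zero-field formula for general positive couplings, even for $SU(2)$.

In this paper we find that formula. Put $\alpha_j=(k_j-k_{j-1})/h$ and $c_j=c(k_j-k_{j-1})$. Parametrize the couplings by real numbers $z_1<\dots<z_l$ through
\begin{equation}\label{J}
J_j=\int_{z_j}^{z_{j+1}}e^{-z}\prod_{i=1}^l|z-z_i|^{\alpha_i}\,dz ,\qquad z_{l+1}=\infty ,
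\end{equation}
and define
\begin{equation}\label{Phi}
\Phi=-\sum_i c_iz_i+\sum_{i<j}(\alpha_ic_j+\alpha_jc_i)\ln(z_j-z_i).
\end{equation}
We show that the free energy per site is
\begin{equation}\label{main}
f=e_\infty-\frac{\pi T^2}{6}\sum_{j=1}^l\frac{C_j}{v_j}+o(T^2),\qquad
C_j=J_j\frac{\partial\Phi}{\partial J_j}.
\end{equation}
The $C_j$ add up to the central charge of \cite{AM}, but they depend on the couplings. The natural guess $C_j=c_j$ is therefore wrong. As in \cite{AM}, the thermodynamic Bethe ansatz (TBA) equations, which rest on the string hypothesis, are the starting point. Every later step in the derivation of (\ref{main}) is proved.

The main tool is the correspondence between differential equations and integrable models \cite{DT}, in the $ADE$ form of \cite{MRV}. Pairings of the kind we use appear in \cite{ESV}. TBA moments were identified with WKB periods for Schr\"odinger operators in \cite{IMS}, and for higher order equations in \cite{IKKS}. The weight in (\ref{J}) and the gauge transformation of Appendix B are familiar from affine Gaudin models \cite{LVY,GLVW,KL}. A related hypergeometric mass--coupling relation was found in \cite{BBIST}. Passing from a differential equation to the TBA normally requires knowing where its Wronskians vanish. We avoid this by proving an inequality for each $C_j$, which the dilogarithm sum rule then turns into an equality.

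Section 2 defines the model, section 3 derives (\ref{main}), section 4 discusses special cases and section 5 concludes. Appendix A treats the integral equations and Appendix B the differential equation.

\section{The mixed integrable model}

Let $\mathfrak g$ be simply laced, of rank $r$, so that $D=r(h+1)$ and $c(1)=r$. We write $b\sim a$ for adjacent Dynkin nodes, $I$ for the incidence matrix and $A=2-I$ for the Cartan matrix. Let $\xi$ be the positive unit vector with $I\xi=2\cos(\pi/h)\xi$. The $GL(N)$ magnets correspond to $\mathfrak g=sl_N$, $h=N$.

A fraction $\nu_j>0$ of the $\mathcal N$ sites carries the order $k_j$ representation attached to a fixed node, labelled $1$. For $GL(N)$ this is the symmetric representation, and in general it is a Kirillov--Reshetikhin module. The Bethe equations and energies are
\[
\prod_j\left(\frac{x^a_\mu-i\delta_{a1}k_j/2}{x^a_\mu+i\delta_{a1}k_j/2}\right)^{\nu_j\mathcal N}
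=-\prod_{b,\mu'}\frac{x^a_\mu-x^b_{\mu'}-iA_{ab}/2}{x^a_\mu-x^b_{\mu'}+iA_{ab}/2},
\qquad
\mathcal E=-\sum_{j,\mu}\frac{J_jk_j}{(x^1_\mu)^2+k_j^2/4}.
\]
The sound velocities are
\begin{equation}
v_j=\frac{2\pi J_j}{h\nu_j}.
\end{equation}
The conformal model of \cite{AM} has $J_j=1$ and $\nu_j=1/l$.

We use the rapidity $\theta=2\pi x/h$ and the kernels
\[
s(\theta)=\frac{h}{4\pi\cosh(h\theta/2)},\qquad G=\sum_{m\ge0}I^m\,s^{*(m+1)} .
\]
Here $\int s=1/2$, and $G$ has Fourier transform $(2\cosh(\pi\omega/h)-I)^{-1}$. Its entries are positive, even and continuous. The poles at $\omega=\pm i$ give
\begin{equation}\label{Gtail}
G_{ab}(\theta)\sim\frac{h\,\xi_a\xi_b}{2\pi\sin(\pi/h)}\,e^{-|\theta|},\qquad |\theta|\to\infty .
\end{equation}

Let $e^{y_{a,n}}$ be the ratio of hole to particle density for $n$-strings of colour $a$, and put $L_{a,n}=\ln(1+e^{y_{a,n}})$. The TBA equations \cite{YT,BR,AM} can be written as
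\begin{equation}\label{TBA}
y_{a,n}=-d_{a,n}+u_{a,n+1}+u_{a,n-1}-\sum_{b\sim a}u_{b,n},\qquad
u_{a,n}=\sum_bG_{ab}*L_{b,n},
\end{equation}
with $u_{a,0}=0$. The sources and the free energy are
\begin{equation}\label{free}
d_{a,n}=\frac{4\pi^2}{hT}\sum_jJ_j\delta_{n,k_j}G_{a1},\qquad
f=e_\infty-T\sum_j\nu_j\,u_{1,k_j}(0),
\end{equation}
where $e_\infty$ is the ground state energy per site. In zero field one takes bounded $L_{a,n}$ with $\sup_\theta L_{a,n}=o(n)$.

\section{The thermodynamics of the mixed model}

We study (\ref{TBA}) for arbitrary continuous sources $d_{a,n}\ge0$. We also allow a truncation to $1\le n<K$ with $u_{a,K}=0$, where $2\le K\le\infty$. Since $u_{a,n}=s*(L_{a,n}+\sum_{b\sim a}u_{b,n})$, the equations are equivalent to $u=\mathcal R[u]$, where
\begin{equation}\label{R}
\mathcal R[u]_{a,n}=s*\ln\Big(e^{\sum_{b\sim a}u_{b,n}}+e^{-d_{a,n}+u_{a,n+1}+u_{a,n-1}}\Big).
\end{equation}
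This map is increasing in $u$, which leads to the following lemma (Appendix A).

\begin{lemma}\label{cmp}
\begin{enumerate}
\item[(a)] There is exactly one solution with bounded components, of size $o(n)$ if $K=\infty$. It obeys $0\le u_{a,n}\le B\xi_a\ln(1+n)$, with $B$ depending only on $\mathfrak g$.
\item[(b)] Increasing the sources decreases $u$.
\item[(c)] If the sources converge locally uniformly, and $K$ is fixed or tends to $\infty$, then the solutions converge locally uniformly to the solution of the limiting system.
\item[(d)] Let $K<\infty$. Suppose that $\tilde u\le\mathcal R[\tilde u]$, that $\tilde u_{a,0}=\tilde u_{a,K}=0$, and that $\tilde u\le{\rm const}\,(1+|\theta|)$. Then $\tilde u\le u$.
\end{enumerate}
\end{lemma}

Low temperatures are governed by the kink sources
\begin{equation}\label{kink}
d_{a,n}=\sqrt{2h}\,M_n\xi_ae^\theta,\qquad M_n\ge0 .
\end{equation}
For these, and for $M_n>0$, define
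\begin{equation}\label{Cn}
\mathcal C_n(M)=\frac6{\pi^2}\sum_a\int d_{a,n}L_{a,n}\,d\theta .
\end{equation}
A common rescaling of the masses shifts $\theta$ and leaves $\mathcal C_n$ unchanged. By part (a), $L_{a,n}\le {\rm const}\,e^{-d_{a,n}}$, with a constant independent of the sources and of $K$. Dominated convergence therefore applies to (\ref{Cn}) in the limits of part (c), provided the limiting $M_n$ is positive. Together with (\ref{Gtail}), the same bound gives
\begin{equation}\label{tail}
\lim_{\theta\to\infty}e^\theta u_{a,n}(\theta)=\frac{\pi m_a}{12}\,\frac{\mathcal C_n}{M_n},
\qquad m_a=\sqrt{\frac h2}\,\frac{\xi_a}{\sin(\pi/h)} .
\end{equation}

Return to the chain. Its solution is even in $\theta$ by uniqueness, so
\[
u_{1,k_j}(0)=\frac{hT}{2\pi^2J_j}\sum_a\int_{-\infty}^0 d_{a,k_j}L_{a,k_j}\,d\theta .
\]
Shift $\theta\to\theta+\ln T$. By (\ref{Gtail}), the sources tend to (\ref{kink}) with $M_{k_j}$ proportional to $J_j$ and all other masses zero. On the range of integration, $d_{a,k_j}$ lies between two fixed positive multiples of $e^\theta$. Lemma \ref{cmp}(c) and dominated convergence give
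\begin{equation}\label{flow}
f=e_\infty-\frac{hT^2}{12}\sum_j\frac{\nu_jC_j}{J_j}+o(T^2),
\end{equation}
where $C_j$ denotes $\mathcal C_{k_j}$ for $K=\infty$ and these masses. This is the first formula in (\ref{main}). It remains to compute the individual $C_j$.

The dilogarithm method gives only a sum (Appendix A).

\begin{lemma}\label{dilog}
If $K<\infty$ and all $M_n>0$, then $\sum_{n=1}^{K-1}\mathcal C_n=Kr-c(K)$.
\end{lemma}

To separate the terms we introduce periods. Take real points $z_1<\dots<z_q$ and exponents $\alpha_i>0$. Let $S_0,\dots,S_q$ be the intervals into which the points divide the real axis. Let $p_n$ be the function $\prod_i|z-z_i|^{\alpha_i}$ on $S_n$, continued analytically into both half-planes. For $0<n<q$ put
\begin{equation}\label{per}
M_n=\int_{S_n}p_n\,dz,\qquad
\Pi_n=i\int\Big(\frac{p_n'}{p_n}\Big)^2\frac{dz}{p_n}.
\end{equation}
The second integral runs upwards along any vertical line through $S_n$, and is real. The following inequality is proved in Appendix B.

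\begin{lemma}\label{ode}
Let $q=K$ and let all $\alpha_i=1/h$. For the masses (\ref{per}),
\[
\mathcal C_n\ge\frac{D}{2\pi}M_n\Pi_n,\qquad 0<n<K .
\]
\end{lemma}

The periods satisfy a bilinear identity.

\begin{lemma}\label{bil}
For any positive exponents, with $c_i=D\alpha_i/(1+\alpha_i)$,
\begin{equation}\label{bileq}
\frac D{2\pi}\sum_{n=1}^{q-1}\Pi_n\frac{\partial M_n}{\partial z_i}
=\sum_{j\ne i}\frac{\alpha_ic_j+\alpha_jc_i}{z_i-z_j}.
\end{equation}
\end{lemma}

\begin{proof}
In the upper half-plane define
\[
F(z)=p(z)\int_\infty^z\Big(\frac{p'}p\Big)^2\frac{dz}{p},
\]
where $p$ is any of the $p_n$. They differ by constant phases, so $F$ does not depend on the choice. We have $2\Im F=\Pi_np_n$ on each bounded interval $S_n$, and $\Im F=0$ on $S_0$ and $S_q$. Hence
\[
\sum_n\Pi_n\frac{\partial M_n}{\partial z_i}=-2\alpha_i\int_{\mathbb R}\frac{\Im F(z)}{z-z_i}\,dz .
\]
At infinity $F=O(1/z)$. Near $z_j$, termwise integration gives $F=a_j/(z-z_j)+b_j+o(1)$. The equation $F'=(p'/p)F+(p'/p)^2$ fixes the coefficients:
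\[
a_j=-\frac{\alpha_j^2}{1+\alpha_j},\qquad
b_j=-\frac{2+\alpha_j}{1+\alpha_j}\sum_{j'\ne j}\frac{\alpha_{j'}}{z_j-z_{j'}} .
\]
Apply Cauchy's theorem to $F/(z-z_i)$, passing above each $z_j$ on a small semicircle. The double pole at $z_i$ contributes a real amount, so
\[
\int_{\mathbb R}\frac{\Im F}{z-z_i}\,dz=\pi\Big(b_i+\sum_{j\ne i}\frac{a_j}{z_j-z_i}\Big)
=-\pi\sum_{j\ne i}\frac{\alpha_j}{z_i-z_j}\Big(\frac1{1+\alpha_i}+\frac1{1+\alpha_j}\Big).
\]
This gives (\ref{bileq}).
\end{proof}

Each $M_n$ is homogeneous of degree $1+\alpha$ in the $z_i$, where $\alpha=\sum_i\alpha_i$. Multiplying (\ref{bileq}) by $z_i$ and summing, we obtain
\begin{equation}\label{sum}
\frac D{2\pi}\sum_nM_n\Pi_n=\frac{\sum_{i<j}(\alpha_ic_j+\alpha_jc_i)}{1+\alpha}
=\sum_ic_i-\frac{D\alpha}{1+\alpha}.
\end{equation}
When $q=K$ and $\alpha_i=1/h$, this equals $Kr-c(K)$. By Lemma \ref{dilog}, the two sides of the inequalities in Lemma \ref{ode} then have the same sum. Every one of them is therefore an equality:
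\begin{equation}\label{equal}
\mathcal C_n=\frac D{2\pi}M_n\Pi_n .
\end{equation}

Two limits now lead to the chain. First take $K>k_l$ and put $k_{l+1}=K$. For $j=1,\dots,l+1$, let the points numbered $k_{j-1}+1,\dots,k_j$ merge into one point, renamed $z_j$, with exponent $\alpha_j=(k_j-k_{j-1})/h$. The masses $M_n$ with $n\notin\{k_1,\dots,k_l\}$ tend to zero. The periods $M_{k_j}$ and $\Pi_{k_j}$ tend to those of the merged configuration. By Lemma \ref{cmp}(c), (\ref{equal}) persists for $n=k_j$. Lemma \ref{bil}, applied to the merged points, gives
\[
\sum_{j=1}^l\mathcal C_{k_j}\frac{\partial\ln M_{k_j}}{\partial z_i}
=\sum_{j\le l+1,\ j\ne i}\frac{\alpha_ic_j+\alpha_jc_i}{z_i-z_j},\qquad i\le l .
\]

Second, place the last point at $z_{l+1}=\alpha_{l+1}=:R$ and let $K\to\infty$. For $z<R$ we have $(1-z/R)^R\le e^{-z}$, with equality in the limit. Thus $R^{-R}M_{k_j}$ and its first derivatives converge to the integral (\ref{J}) and its derivatives. On the right, the term $j=l+1$ tends to $-c_i$, because $c_{l+1}\le D$. Using Lemma \ref{cmp}(c) again, we find
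\begin{equation}\label{lin}
\sum_{j=1}^lC_j\,\frac{\partial\ln J_j}{\partial z_i}=\frac{\partial\Phi}{\partial z_i},\qquad i=1,\dots,l .
\end{equation}

Finally we show that (\ref{J}) can be inverted. Suppose that $\sum_it_i\,\partial J_j/\partial z_i=0$ for every $j$. Then $\sum_it_i\alpha_i/(z-z_i)$ has zero integral against a positive weight on each of $l$ intervals, so it vanishes somewhere in each. Its numerator has degree less than $l$, hence $t=0$. The Jacobian is therefore invertible.

The map is also proper. Put $\Delta=z_l-z_1$, so that
\[
e^{-z_l-2}\le J_l\le{\rm const}\,e^{-z_l}(1+\Delta)^{k_l/h}.
\]
If the largest gap $z_{j+1}-z_j$ exceeds $3$, then $J_j\ge e^{-z_j-2}$, and $z_l-z_j\ge\Delta/(l-1)$. So $J_j/J_l$ is large whenever $\Delta$ is large. Thus, for $J$ in a compact subset of $(0,\infty)^l$, first $\Delta$ and then $z_l$ are bounded. No gap can close, since its integral would tend to zero. A proper local diffeomorphism from a connected domain to a simply connected one is a diffeomorphism. Equation (\ref{lin}) now says that $C_j=J_j\,\partial\Phi/\partial J_j$, and we have proved the following.

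\begin{theorem}
For every simply laced $\mathfrak g$ and all $k_1<\dots<k_l$, the map (\ref{J}) is a real analytic diffeomorphism of $\{z_1<\dots<z_l\}$ onto $(0,\infty)^l$. For all positive $J_j$ and $\nu_j$, the zero-field TBA equations (\ref{TBA}), (\ref{free}) have a unique solution, and its free energy satisfies (\ref{main}) as $T\to0$.
\end{theorem}

\section{Discussion of special cases}

Translating all the $z_i$ by $-t$ multiplies every $J_j$ by $e^t$ and adds $t\sum_ic_i$ to $\Phi$. Hence
\begin{equation}
\sum_jC_j=\sum_jc(k_j-k_{j-1})
\end{equation}
for all couplings. When the velocities coincide, (\ref{main}) reduces to $f\simeq e_\infty-\pi cT^2/6v$ with the central charge of \cite{AM}. Also, by (\ref{tail}) and Lemma \ref{cmp}(b), each $C_j$ is a non-increasing function of the other couplings.

For two species put $\Delta=z_2-z_1$. Then $J_j=e^{-z_2}g_j(\Delta)$, with the confluent hypergeometric functions
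\[
g_1=\int_0^\Delta e^tt^{\alpha_2}(\Delta-t)^{\alpha_1}dt,\qquad
g_2=\int_0^\infty e^{-t}t^{\alpha_2}(\Delta+t)^{\alpha_1}dt .
\]
The ratio $J_1/J_2=g_1/g_2$ determines $\Delta$. Solving (\ref{lin}) gives $C_2=c_1+c_2-C_1$ and
\begin{equation}\label{two}
C_1=\frac{c_1+(\alpha_1c_2+\alpha_2c_1)/\Delta-(c_1+c_2)\,g_2'/g_2}{g_1'/g_1-g_2'/g_2}.
\end{equation}
As $\Delta\to0$ we have $g_1'/g_1\sim(1+\alpha_1+\alpha_2)/\Delta$, while $g_2'/g_2$ stays bounded. As $\Delta\to\infty$ the two logarithmic derivatives tend to $1$ and $0$. Using the second equality in (\ref{sum}), we obtain
\[
C_1\to c_1+c_2-c(k_2)\quad(J_1/J_2\to0),\qquad C_1\to c_1\quad(J_1/J_2\to\infty).
\]
The first limit is the central charge of the coset $\mathfrak g_{k_1}\times\mathfrak g_{k_2-k_1}/\mathfrak g_{k_2}$, and it is smaller than $c_1$. Since $C_1$ is monotone, analytic and not constant, it increases strictly between these limits. In particular $C_1<c_1$ at every finite ratio. The expression $c_1/v_1+c_2/v_2$ is therefore incorrect whenever $v_1\ne v_2$.

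For the $GL(N)$ chain of orders $1$ and $k$, $C_1$ runs from the $W_N$ minimal model value
\[
(N-1)\Big[1-\frac{N(N+1)}{(N+k-1)(N+k)}\Big]
\]
up to $N-1$.

For the spin $(1/2,1)$ chain of \cite{VW,VMN} we have $\alpha_1=\alpha_2=1/2$ and $c_1=c_2=1$. With $\Delta=2t$, the integrals are $g_1=\pi te^tI_1(t)$ and $g_2=te^tK_1(t)$, in terms of modified Bessel functions. The Wronskian identity $I_0K_1+I_1K_0=1/t$ reduces the result to
\begin{gather}
f=e_\infty-\frac{T^2}{12}\Big(\frac{C_1}{J_1}+\frac{2-C_1}{J_2}\Big)+o(T^2),\nonumber\\
C_1=I_1(t)\big[K_1(t)+2tK_0(t)\big],\qquad
\frac{J_1}{J_2}=\frac{\pi I_1(t)}{K_1(t)}.\label{bessel}
\end{gather}
The pair $(C_1,C_2)$ moves from $(1/2,3/2)$ to $(1,1)$ as $J_1/J_2$ grows. At $J_1=J_2=J$ the thermal term is $-T^2/6J$, as in \cite{VMN}. For $J_1\gg J_2$ one finds $1-C_1\sim3/\ln^3(J_1/J_2)$. For $J_1\ll J_2$,
\[
C_1=\frac12+\frac3{4\pi}\frac{J_1}{J_2}\ln\frac{J_2}{J_1}+O(J_1/J_2).
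\]

The last logarithm can be checked heuristically from (\ref{TBA}). Between the two kinks $\partial L_{1,1}/\partial y_{1,1}\approx1/2$, and (\ref{tail}) with $C_2\approx3/2$ gives $d_{1,1}u_{1,2}\approx\pi J_1/4J_2$. This region has length $\ln(J_2/J_1)$, so (\ref{Cn}) reproduces the coefficient $3/4\pi$.

The species may also be attached to different nodes $a_j$, which covers rectangular representations of $GL(N)$ with distinct widths $k_j$. Then $G_{a1}$ becomes $G_{aa_j}$ and $u_{1,k_j}$ becomes $u_{a_j,k_j}$ in (\ref{free}). The same proof gives (\ref{main}), with the left side of (\ref{J}) replaced by $\xi_{a_j}J_j$.

\section{Conclusion}

We have determined the $T^2$ term of the zero-field free energy of the mixed $GL(N)$ and $ADE$ magnets for all positive couplings. The known central charge is the sum of $l$ functions $C_j$. Away from the conformal ray, these functions determine the linear specific heat coefficient individually.

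The right side of (\ref{lin}) has the form of the vacuum energies of the quadratic affine Gaudin Hamiltonians \cite{LVY,KL}. This suggests that the whole low energy spectrum at unequal velocities is that of an affine Gaudin model, which we have not proved. The magnetic susceptibility and the non-simply laced algebras also remain to be treated.

\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}
\section*{Appendix A}

\noindent\emph{Proof of Lemma \ref{cmp}.}
(For finite systems, existence and uniqueness results of this type were obtained in \cite{HR}.) Put $\bar u_{a,n}=B\xi_a\ln(1+n)$, with $B$ so large that $(2-2\cos(\pi/h))B\xi_a\ge2$ for all $a$. Then $B\xi_a\ge1$, and
\[
e^{\sum_{b\sim a}\bar u_{b,n}-2\bar u_{a,n}}+e^{\bar u_{a,n+1}+\bar u_{a,n-1}-2\bar u_{a,n}}
\le\frac1{(n+1)^2}+\frac{n(n+2)}{(n+1)^2}=1 .
\]
So $\mathcal R[\bar u]\le\bar u$, while $\mathcal R[0]\ge0$. The iterates of $0$ increase to a solution below $\bar u$. Each iterate decreases when the sources increase, which gives (b).

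For two families with difference $\delta=\tilde u-u$, (\ref{R}) gives
\begin{equation}\label{max}
\mathcal R[\tilde u]_{a,n}-\mathcal R[u]_{a,n}\le
s*\max\Big(\sum_{b\sim a}\delta_{b,n},\ \delta_{a,n+1}+\delta_{a,n-1}\Big).
\end{equation}
If both are solutions, the numbers $\delta_n=\max_a\sup_\theta|\delta_{a,n}|/\xi_a$ satisfy
\[
\delta_n\le\max\big(\cos(\pi/h)\,\delta_n,\ \tfrac12(\delta_{n+1}+\delta_{n-1})\big).
\]
They thus form a non-negative convex sequence with $\delta_0=0$, and with $\delta_K=0$ or $\delta_n=o(n)$. Such a sequence vanishes, which proves (a).

For (c), the bound $\bar u$ and the inequality $|s'|\le hs/2$ make each component uniformly bounded and equicontinuous. Every subsequential limit solves the limiting system, whose solution is unique.

For (d), let $W_{a,n}=\xi_a\sin(\pi n/K)\cosh\epsilon\theta$ with small $\epsilon>0$. The supremum $\kappa$ of $\delta_{a,n}/W_{a,n}$ over $a$, $\theta$ and $0<n<K$ is finite. We have $s*\cosh\epsilon\theta=\cosh(\epsilon\theta)/(2\cos(\pi\epsilon/h))$. If $\kappa>0$, then (\ref{max}) gives
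\[
\kappa\le\kappa\,\frac{\max(\cos(\pi/h),\cos(\pi/K))}{\cos(\pi\epsilon/h)},
\]
which is false for small $\epsilon$. \hfill$\square$

\medskip
\noindent\emph{Proof of Lemma \ref{dilog}.}
By Lemma \ref{cmp}(b), $u$ decreases in $\theta$. Hence $u'$ and $L'$ are integrable, and $y$ has a finite limit $y^-$ at $-\infty$. Equation (\ref{TBA}) expresses $y+d$ as the convolution of $L$ with a symmetric matrix of even integrable kernels. By Fubini's theorem,
\[
\sum_{a,n}\int[L(y+d)'-L'(y+d)]\,d\theta=0 .
\]
Now $d'=d$ and $Ly'-L'y=2\,\partial_\theta\mathcal L(e^y/(1+e^y))$, where $\mathcal L$ is the Rogers dilogarithm with $\mathcal L(1)=\pi^2/6$. It follows that
\[
\sum_n\mathcal C_n=\frac6{\pi^2}\sum_{a,n}\mathcal L\Big(\frac1{1+Y_{a,n}}\Big),\qquad Y=e^{-y^-}.
\]
The limit $\theta\to-\infty$ of (\ref{TBA}) is
\[
Y_{a,n}^2=\frac{\prod_{b\sim a}(1+Y_{b,n})}{(1+Y_{a,n-1}^{-1})(1+Y_{a,n+1}^{-1})},\qquad Y_{a,0}^{-1}=Y_{a,K}^{-1}=0 .
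\]
Every positive solution of this system satisfies $(6/\pi^2)\sum\mathcal L(Y/(1+Y))=c(K)-r$. This was proved by Kirillov for type $A$ \cite{Ki} and by Nakanishi for all simply laced types \cite{Na}. Since $\mathcal L(x)+\mathcal L(1-x)=\pi^2/6$, we get $\sum_n\mathcal C_n=r(K-1)-c(K)+r$. \hfill$\square$

\setcounter{equation}{0}
\renewcommand{\theequation}{B.\arabic{equation}}
\section*{Appendix B}

Here we prove Lemma \ref{ode}. We construct functions whose logarithmic moduli satisfy the hypotheses of Lemma \ref{cmp}(d), and then compare tails.

\medskip
\noindent\emph{Algebraic preliminaries.}
Normalize the invariant form so that roots have squared length $2$. Let $e_1,\dots,e_r$ be the simple root vectors and $e_0$ the lowest root vector, scaled so that $(e_i,e_i^\dagger)$ is the Kac label. Then $\Lambda=\sum_{i=0}^re_i$ commutes with $\Lambda^\dagger$, and $(\Lambda,\Lambda^\dagger)=h$. The Weyl vector obeys $[\rho,e_i]=e_i$ for $i\ge1$, $[\rho,e_0]=(1-h)e_0$, and $(\rho,\rho)=hD/12$. We use three known facts \cite{Ko,FLO,MRV}.

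\begin{enumerate}
\item[(i)] The centralizer $\mathfrak a$ of $\Lambda$ is a Cartan subalgebra, on which ${\rm Ad}\,e^{2\pi i\rho/h}$ acts as a Coxeter element. This action has no fixed vector, and its eigenspace for $e^{-2\pi i/h}$ is spanned by $\Lambda^\dagger$.
\item[(ii)] Colour the Dynkin diagram with alternating signs $\varepsilon_a$. For suitable simple roots of $\mathfrak a$, the highest vector $\zeta_a$ of the fundamental module $V_a$ has $\Lambda$-eigenvalue $m_ae^{i\phi_a}$, where $\phi_a=\phi+\varepsilon_a\pi/2h$ for a constant $\phi$. For $|\gamma|<\pi/h$, it is the unique eigenvector of $e^{i(\gamma-\phi_a)}\Lambda$ whose eigenvalue has maximal real part.
\item[(iii)] Put $\zeta_a'=e^{2\pi i\varepsilon_a\rho/h}\zeta_a$ and $\phi_a'=\phi-\varepsilon_a\pi/2h$. Then $\zeta_a\wedge\zeta_a'$ is a highest vector with the same weight as $\bigotimes_{b\sim a}\zeta_b$. Its eigenvalue under $e^{-i\phi'_a}\Lambda$ has maximal real part in $\bigwedge^2V_a$.
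\end{enumerate}
The scale of $m_a$ agrees with (\ref{tail}), because $(\Lambda,\Lambda^\dagger)=2\sin^2(\pi/h)\sum_am_a^2$. For $GL(N)$, $\Lambda$ is the cyclic shift and $V_a=\bigwedge^a\mathbb C^N$. In that case $\zeta_a$ is a wedge of $a$ eigenvectors with consecutive eigenvalues, and $m_a=\sin(\pi a/N)/\sin(\pi/N)$.

\medskip
\noindent\emph{The equation and its rays.}
With $P=\prod_{i=1}^K(z_i-z)$, consider
\begin{equation}\label{ODE}
\frac{d\Psi}{dz}=-\big(e_1+\dots+e_r+EP(z)e_0\big)\Psi .
\end{equation}
Fix $0\le n\le K$. Put $p=p_n$, and let $w=w_n$ be a primitive of $p_n$ that is real on $S_n$. For $E=(-1)^n\lambda^h$, the function $\chi=(\lambda p)^\rho\Psi$ satisfies
\begin{equation}\label{flat}
\frac{d\chi}{dw}=(\sigma\rho-\lambda\Lambda)\chi,\qquad\sigma=p'/p^2 .
\end{equation}
At infinity $w\sim zp/(1+K/h)$, so $\sigma=O(w^{-1})$ and $\sigma_w=O(w^{-2})$. We continue $p$ and $w$ from either half-plane to the universal cover of a neighbourhood of infinity.

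A ray is a curve $w=w_*+te^{i\beta}$, $t\ge0$. Consider one starting on $S_n$ with $0<\beta<\pi$. Its tangent angle in the $z$-plane, $\vartheta=\beta-\arg p$, obeys $\dot\vartheta=-\Im(\dot z\,p'/p)$. Since $\Im(p'/p)<0$ in the upper half-plane, $\dot\vartheta$ is positive at $\vartheta=0$ and negative at $\vartheta=\pi$. So $\vartheta$ stays in $(0,\pi)$ and $\Im z$ increases. The ray therefore avoids the $z_i$ and reaches infinity, with $\arg w\to\beta$. For a fixed starting point and $\pi/4\le\beta\le3\pi/4$, we have uniformly
\begin{equation}\label{sig}
\sigma=O((1+t)^{-1}),\qquad \sigma_w=O((1+t)^{-2}).
\end{equation}
The same holds in the lower half-plane by reflection.

\medskip
\noindent\emph{Subdominant solutions.}
By (i), $\rho$ is orthogonal to $\mathfrak a$, so $\rho=[\Lambda,X]$ for a unique $X\perp\mathfrak a$. Setting $\chi=e^{\sigma X/\lambda}\tilde\chi$ turns (\ref{flat}) into $d\tilde\chi/dw=(-\lambda\Lambda+Q)\tilde\chi$, where for $|\sigma/\lambda|\le1$
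\[
Q=\lambda^{-1}\big(\tfrac12\sigma^2[\rho,X]-\sigma_wX\big)+O(\sigma^3/\lambda^2).
\]
The element $[\rho,X]$ has eigenvalue $e^{-2\pi i/h}$ under ${\rm Ad}\,e^{2\pi i\rho/h}$, so its $\mathfrak a$-component is a multiple of $\Lambda^\dagger$. From $(\Lambda,[\rho,X])=-(\rho,\rho)$, the multiple is $-D/12$. Thus, for a weight vector $\zeta$ of $\mathfrak a$ with $\Lambda\zeta=\mu\zeta$ and its dual vector $\zeta^*$,
\begin{equation}\label{diag}
\langle\zeta^*,Q\zeta\rangle=-\frac{D\bar\mu}{24\lambda}\,\sigma^2+O(\sigma^3/\lambda^2).
\end{equation}

Suppose that $\mu$ maximizes $\Re(\lambda e^{i\beta}\mu')$ over the eigenvalues $\mu'$ of $\Lambda$. Along a ray of direction $\beta$, the function $\hat\chi=e^{\lambda\mu w}\tilde\chi$ tends to $\zeta$ exactly when it is a bounded solution of
\begin{equation}\label{volt}
\hat\chi(w)=\zeta-\int_w^\infty e^{\lambda(\Lambda-\mu)(w'-w)}Q(w')\hat\chi(w')\,dw' .
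\end{equation}
The exponential has norm at most one, because $\Lambda$ is normal. Iteration gives a unique solution, with
\[
\|\hat\chi-\zeta\|\le\|\zeta\|\big(e^{\int\|Q\|\,dt}-1\big).
\]
Since $Q=O(w^{-2})$, this solution tends to $\zeta$ throughout the closed sector $|\arg w-\beta|\le\pi/2$. By uniqueness it does not change as $\beta$ varies among the maximizing directions. It is holomorphic in $\lambda$ where the maximum is strict.

Put $\lambda_a(\theta)=e^{\theta-i\phi_a-i\pi/2}$ and $E=(-1)^n\lambda_a^h$. By (ii), there are unique solutions $\Psi^+_{a,n}(\theta)$ in $V_a$ and $\Psi^-_{a,n}(\theta)$ in $V_a^*$ such that
\[
e^{-im_ae^\theta w}\chi^+\to\zeta_a,\qquad e^{im_ae^\theta w}\chi^-\to\zeta_a^* .
\]
The limits are taken along $\arg w=\pm\pi/2-\Im\theta$, reached through the upper and lower half-plane respectively. Define
\[
\tau_{a,n}(\theta)=\langle\Psi^-_{a,n}(\theta),\Psi^+_{a,n}(\theta)\rangle .
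\]
This is holomorphic in $\theta$. It depends neither on $z$ nor on the real constant in $w$. We evaluate it at a point of $S_n$, where the gauge factors and the exponentials cancel in the pairing.

\medskip
\noindent\emph{Estimates.}
First let $\theta$ be real, and use the rays $\beta=\pm\pi/2$. For $n=0$ or $K$ the starting point can be sent to infinity along $S_n$. Then $\int\|Q\|\,dt\to0$, so
\begin{equation}\label{bdry}
\tau_{a,0}=\tau_{a,K}=1 .
\end{equation}
For $0<n<K$ and $\theta\to+\infty$, iterate (\ref{volt}) once and use (\ref{diag}). In $V_a$ we have $\bar\mu/\lambda=im_ae^{-\theta}$, and in $V_a^*$ the sign is reversed. The two rays combine into $i\int\sigma^2dw=\Pi_n$, so
\begin{equation}\label{wkb}
\tau_{a,n}=1+\frac{D}{24}\,m_a\Pi_ne^{-\theta}+O(e^{-2\theta}).
\end{equation}

Next let $|\Im\theta|\le\pi/h$. Use the rays $\beta=\pm\pi/2-\frac12\Im\theta$, which are maximizing by (ii). By (\ref{sig}) and (\ref{volt}), $e^{\lambda\mu w}\chi$ is uniformly bounded for $t\ge t_0={\rm const}\,(1+|\lambda|^{-1})$. The Hermitian part of $-\lambda e^{i\beta}(\Lambda-\mu)$ is non-negative. Hence, by (\ref{flat}), the norm of $e^{\lambda\mu w}\chi$ grows by at most the factor $\exp(\|\rho\|\int_0^{t_0}|\sigma|\,dt)$ on going back from $t_0$ to $0$. This is a power of $1+t_0$, so
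\begin{equation}\label{growth}
\ln|\tau_{a,n}(\theta)|\le{\rm const}\,(1+|\Re\theta|),\qquad|\Im\theta|\le\pi/h .
\end{equation}

\medskip
\noindent\emph{The functional relation.}
Let $\theta$ be real, $\theta_\pm=\theta\pm i\pi/h$ and $0<n<K$. The four solutions $\Psi^\pm_{a,n}(\theta_+)$, $\Psi^\pm_{a,n}(\theta_-)$ belong to the same value of $E$. We compute the $2\times2$ determinant of their pairings in two ways.

Its diagonal entries are $\tau_{a,n}(\theta_\pm)$. In the upper half-plane $p_{n\pm1}=e^{\pm i\pi/h}p_n$, so we may choose
\[
w_{n+1}=e^{i\pi/h}(w_n-w_n(z_{n+1})),\qquad w_{n-1}=e^{-i\pi/h}(w_n-w_n(z_n)).
\]
In the lower half-plane the phases are conjugated. Comparing the defining limits gives
\begin{align*}
\tau_{a,n+1}(\theta)&=e^{2\sin(\pi/h)m_ae^\theta w_n(z_{n+1})}\,
\langle\Psi^-_{a,n}(\theta_-),\Psi^+_{a,n}(\theta_+)\rangle,\\
\tau_{a,n-1}(\theta)&=e^{-2\sin(\pi/h)m_ae^\theta w_n(z_n)}\,
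\langle\Psi^-_{a,n}(\theta_+),\Psi^+_{a,n}(\theta_-)\rangle .
\end{align*}
Now $w_n(z_{n+1})-w_n(z_n)=M_n$ and $2\sin(\pi/h)m_a=\sqrt{2h}\,\xi_a$. The product of the off-diagonal entries is therefore $e^{-d_{a,n}}\tau_{a,n+1}\tau_{a,n-1}$, with the sources (\ref{kink}).

The determinant is also the pairing of two wedge products, which we evaluate as in \cite{MRV}. Work in the gauge $\lambda=e^{\theta-i\phi_a'-i\pi/2}$, which equals $\lambda_b(\theta)$ for every $b\sim a$. Since $\pi/h\le\pi/2$, the limits of both $\Psi^+_{a,n}(\theta_\pm)$ hold along $\arg w=\pi/2$, and in this gauge they are $\zeta_a$ and $\zeta_a'$. By (iii) and uniqueness, their wedge is the subdominant solution of the irreducible submodule generated by $\zeta_a\wedge\zeta_a'$. The embedding $\zeta_a\wedge\zeta_a'\mapsto\bigotimes_{b\sim a}\zeta_b$ sends it to $\bigotimes_{b\sim a}\Psi^+_{b,n}(\theta)$. The same applies to the dual solutions. The two embeddings preserve the invariant pairing, since they do so on the extremal vectors. Hence
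\begin{equation}\label{Tsys}
\tau_{a,n}(\theta_+)\tau_{a,n}(\theta_-)=\prod_{b\sim a}\tau_{b,n}(\theta)
+e^{-d_{a,n}(\theta)}\tau_{a,n+1}(\theta)\tau_{a,n-1}(\theta).
\end{equation}

\medskip
\noindent\emph{Comparison.}
The function $\tilde u_{a,n}=\ln|\tau_{a,n}|$ is subharmonic, wherever the zeros of $\tau_{a,n}$ may lie. The kernel $s$ is the Poisson kernel for the centre line of the strip $|\Im\theta|\le\pi/h$. By (\ref{growth}), (\ref{Tsys}) and the triangle inequality, on the real axis
\[
\tilde u_{a,n}\le s*\ln|\tau_{a,n}(\theta_+)\tau_{a,n}(\theta_-)|\le\mathcal R[\tilde u]_{a,n}.
\]
With (\ref{bdry}), Lemma \ref{cmp}(d) gives $\tilde u\le u$. Multiply by $e^\theta$ and let $\theta\to\infty$. Equations (\ref{wkb}) and (\ref{tail}) give $D\Pi_n/24\le\pi\mathcal C_n/(12M_n)$, which is Lemma \ref{ode}. \hfill$\square$

\end{document}
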